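# Chiral order without magnetic order in a continuous family of XY noncollinear magnets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nearest-neighbor XY models that interpolate between the stacked triangular antiferromagnet and its locally rigid version, for any ratio $\kappa\ge1$ of interlayer to in-plane exchange. Simulations at $\kappa=1$ point to a single first order transition throughout this family. We prove that this scenario fails once $\kappa$ and the rigidity $r$ both exceed an absolute constant: the chirality then orders over a wide range of temperatures in which spin correlations decay exponentially. For the rigid model we locate the chiral transition at $\kappa/T_\chi=\ln\kappa-\frac32\ln\ln\kappa+O(1)$.

---

How a three-dimensional XY magnet with a noncollinear ground state leaves its paramagnetic phase has been disputed for decades [1]. The reference model is the stacked triangular antiferromagnet (STA),

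$$H_0=\sum_{\text{in-plane}}{\bf S}_i\cdot{\bf S}_j-\kappa\sum_{\text{interlayer}}{\bf S}_i\cdot{\bf S}_j ,\tag{1}$$

with planar unit spins and nearest-neighbor bonds. Its $120^\circ$ ground states break two symmetries: spin rotations, and the reflection that reverses the chirality.

Most evidence favors one first order transition at which both are broken. Peles, Southern, Delamotte, Mouhanna and Tissier [2] reached this conclusion at $\kappa=1$ for a whole family of models containing the STA. It agrees with other simulations [3], with a conformal bootstrap bound [4] and with recent functional renormalization [5], whereas resummed fixed-dimension series predict a continuous transition [6]. First order signatures were also reported for a quasi-one-dimensional STA [7]. Loison and Schotte remarked that local rigidity and a large $\kappa$ seem to bring out the first order behavior in a similar way [8]. Ref. [2] left open whether varying $\kappa$ could change the picture.

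A different possibility is due to Villain [9]. In a helical XY chain the chirality stays correlated over a much longer distance than the spins, so weakly coupled chains may order chirally first. This idea is our starting point. It has experimental support in a molecular helimagnet and has been pursued in Ginzburg–Landau theory [10]. Simulations of a chiral Ginzburg–Landau model found no such phase, however, and it has been believed absent from stacked triangular magnets [11].

Our aim is to show rigorously that the family of Ref. [2] contains a chiral phase. The coupling between chiralities that one would expect at second order in the in-plane exchange cancels in these models, by a permutation symmetry. The order is produced at third order, by a $\mathbb Z_3$ flux.

Let $e_1,e_2$ be unit lattice vectors at $60^\circ$. Partition each layer into translates of the plaquette $\{0,e_1,e_2\}$, whose spins are labelled $a=0,1,2$ modulo 3. The plaquettes form a triangular lattice $\mathbb T$ with bond vectors $v_0=e_1+e_2$, $v_1=e_2-2e_1$, $v_2=e_1-2e_2$. The family is

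$$H(r)=H_0+r\sum_{\text{plaquettes}}|{\bf S}_0+{\bf S}_1+{\bf S}_2|^2,\qquad -\tfrac12<r\le\infty .\tag{2}$$

The case $r=\infty$, where each plaquette sum is constrained to vanish, is the STAR model [8]. Treating spins as complex numbers, the chirality of a plaquette is

$$\chi=\frac{2}{3\sqrt3}\sum_a{\rm Im}\,(\bar S_aS_{a+1})\in[-1,1].$$

Let $T_\chi$ be the supremum of the temperatures at which some translation-invariant Gibbs state has $\langle\chi\rangle\neq0$.

**Theorem 1.** *Let $\kappa\ge1$ and $\rho=\min(r,\kappa)$. There are absolute constants $\rho_0,\kappa_0,c_0>0$ and $C_0>12$ such that:*

*(a) If $T>12\sqrt\kappa$, every Gibbs state has $\langle{\bf S}_i\rangle=0$ and exponentially decaying $\langle{\bf S}_i\cdot{\bf S}_j\rangle$.*

*(b) If $\rho\ge\rho_0$ and $C_0\sqrt\kappa\le T\le c_0\sqrt{\rho\kappa}/\ln\rho$, there are translation-invariant Gibbs states with $\langle\chi\rangle\ge\frac12$ and with $\langle\chi\rangle\le-\frac12$.*

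*(c) If $\kappa\ge\kappa_0$ and $T\ge7\kappa/\ln\kappa$, every Gibbs state has $\langle\chi\rangle=0$.*

**Theorem 2.** *For $r=\infty$ and $\kappa\to\infty$,*

$$\kappa/T_\chi=\ln\kappa-\tfrac32\ln\ln\kappa+O(1).\tag{3}$$

Thus $T_\chi$ exceeds any magnetic ordering temperature by a factor of at least a constant times $\sqrt\rho/\ln\rho$. For $r\ge\kappa$, parts (b) and (c) determine $T_\chi$ up to a constant factor.

Our method is to integrate out the overall phase of each plaquette. Set

$$\beta=1/T,\qquad K=\beta\kappa,\qquad \varepsilon=\beta K,\qquad B=\beta\sqrt{\rho\kappa},\qquad\zeta=e^{2\pi i/3}.$$

The letters $c,C$ denote positive constants independent of $r,\kappa,T$ and the volume. A vertical column of plaquettes is a *tube*, and plaquettes are indexed by sites $x=(I,z)\in\mathbb T\times\mathbb Z$.

Up to a constant, the terms of $\beta H$ inside a plaquette add up to $U=\beta(r+\frac12)|M|^2$, where $M=S_0+S_1+S_2$. The two bonds between $I$ and $J=I+v_a$ have energy

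$$V={\bf S}^J_a\cdot({\bf S}^I_{a+1}+{\bf S}^I_{a+2}).\tag{4}$$

Write $S_a=e^{i\theta}s_a$, where the *shape* $s$ is a chosen representative of the rotation orbit. Near the two zeros of $M$ we choose

$$s_a=\zeta^{\sigma a}e^{iu_a},\qquad \sigma=\pm,\qquad \textstyle\sum_au_a=0,\qquad |u|\le\delta ,$$

and call these sets the *wells* $\Omega_\pm$. The small constant $\delta$ is fixed below.

Given the shapes, the phases form an XY model on $\mathbb T\times\mathbb Z$ with bond weights $\exp{\rm Re}(\lambda_be^{i\nabla_b\theta})$. On vertical and in-plane bonds respectively,

$$\lambda_b=Kw_b,\quad w_b=\sum_a\bar s_a s_a';\qquad\quad \lambda_b=\beta y_b,\quad y_b=-s^J_a\,\overline{(s^I_{a+1}+s^I_{a+2})}.\tag{5}$$

Here $|w_b|\le3$ and $|y_b|\le2$.

We use standard facts about the Bessel ratio $R=I_1/I_0$ [12]. It is increasing, $R(x)\le x/2$, $R'(x)=O(x^{-2})$, $I_{m+1}/I_m\le R$ for $m\ge0$, and

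$$1-\frac1x\le R(x)\le\frac{x}{\frac12+\sqrt{\frac14+x^2}} .\tag{6}$$

*$T>12\sqrt\kappa$: the region without magnetic order.* Condition on all shapes and on the phases outside a large box. We apply Ginibre's inequality in the form of Messager, Miracle-Solé and Pfister [13]. It bounds the modulus of $\langle e^{i(\theta_x-\theta_{x'})}\rangle$ by the same correlation in the ferromagnet with couplings $3K$ and $2\beta$ and boundary phases zero.

Expand this ferromagnet in integer currents, with weight $\prod_bI_{|m_b|}$. A current with a source at $x$ and a sink at $x'$ contains a directed self-avoiding path from $x$ to $x'$ or to the boundary. Subtracting the path extracts a factor at most $R$ per step, and the remaining sum is a correlation function, hence at most 1.

The correlation is therefore bounded by a sum over such paths, with weight $R(3K)$ per vertical step and $\beta$ per in-plane step. By (6), the sum over one straight vertical run is

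$$\frac{1+R(3K)}{1-R(3K)}\le12K+1 .$$

The path sum converges exponentially if $6\beta(12K+1)<1$, which holds for $T>12\sqrt\kappa$. The boundary term then vanishes as the box grows. The same bound applies to $\langle e^{i\theta_x}\rangle$, and averaging over shapes proves (a).

For (c), write each Boltzmann factor between plaquettes as its minimum plus a nonnegative remainder, and call the bond open when the remainder is chosen [14]. Open bonds are dominated by independent percolation with probabilities $1-e^{-6K}$ (vertical) and $4\beta$ (in-plane). The same path count excludes percolation if $48\beta e^{6K}<1$, which holds for $K\le\frac17\ln\kappa$ and large $\kappa$. Complex conjugation of a finite open cluster preserves the weight and reverses $\chi$. This proves (c).

*$r,\kappa\gg1$: the chiral region.* From now on $\varepsilon\le\varepsilon_0$ is small and $B\ge B_0$ is large. Note that $K\ge B$ and $K\beta r\ge B^2$.

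On a finite box with free phases, integrating over $\theta$ gives the shape distribution

$$\prod_I\nu(ds^I)\;e^{F(s)},\qquad F=\sum_{b\ \text{in-plane}}\ln I_0(\beta|y_b|)+\ln\Xi,\qquad \Xi=\sum_{{\rm div}\,m=0}\ \prod_bc_b(m_b).\tag{7}$$

Here $\nu$ is the weight $\prod e^{-U}\prod I_0(K|w_b|)$ of an isolated tube, and $c_b(m)=e^{im\arg\lambda_b}I_m(|\lambda_b|)/I_0(|\lambda_b|)$. With $q=e^{-1/(8K)}$, these coefficients satisfy

$$c_b(0)=1,\qquad c_b(-m)=\overline{c_b(m)},\qquad |c_b(m)|\le\begin{cases}\beta^{|m|}&\text{in-plane,}\\ q^{|m|}&\text{vertical.}\end{cases}\tag{8}$$

A *loop* $\gamma$ is a nonzero divergence-free current with connected support. Its weight is $W(\gamma)=\prod_b c_b(m_b)$. Let $n(\gamma)\ge2$ and $L(\gamma)$ be the sums of $|m_b|$ over its in-plane and vertical bonds. Its *corners* are the endpoints of its in-plane bonds. Then $\Xi$ is the partition function of a gas of vertex-disjoint loops. For a cluster $X$ of loops, $n(X)$ denotes the total of $n(\gamma)$.

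**Lemma 1.** *For any coefficients obeying (8), $\Xi>0$ and the cluster expansion $\ln\Xi=\sum_Xf_X$ converges. There are bounds $|f_X|\le\bar f_X$, independent of the coefficients, such that for every site $x$*

$$\sum_{\substack{n(X)=k\\ x\text{ corner of }X}}\bar f_X\le\frac{(C\varepsilon)^k}{K},\qquad\sum_{\substack{n(X)=k\\ x\in X}}\bar f_X\le(C\varepsilon)^k .\tag{9}$$

*Proof.* We use the Kotecký–Preiss criterion in the following form [15]. Suppose that $\sum_{\gamma'\cap\gamma\ne\emptyset}\bar W(\gamma')e^{a(\gamma')}\le a(\gamma)$ for all $\gamma$. Then the expansion with weights $\bar W$ converges absolutely, and the clusters containing $\gamma$ contribute at most $\bar W(\gamma)e^{a(\gamma)}$ in absolute value. Take $\bar W=(\varepsilon_1/K)^nq^L$ and $a=n+L/(16K)$, with $\varepsilon_1$ a small constant.

A loop has an Euler circuit, made of $n$ in-plane steps separated by straight vertical runs. Each run sums to $\sum_zq^{|z|/2}\le33K$, and the last run is fixed by closure. At given $n$, the sum of $\bar We^a$ over loops through $x$ is thus at most $(C\varepsilon_1)^n$. If $x$ is a corner, the circuit can begin or end with an in-plane step. It then has one free run fewer, and the bound is $(C\varepsilon_1)^n/K$.

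If two loops meet, a corner of one lies on the other, as one sees by following their common column upward. A loop has at most $n+L$ sites and $2n$ corners. The sum in the criterion is therefore at most $C\varepsilon_1^2(n+L/K)\le a$.

Since $|W|\le(\varepsilon/\varepsilon_1)^n\bar W$, the bounds (9) follow. Reversing all currents conjugates $f_X$, so the series is real and $\Xi>0$. ∎

Clusters with $n=2$ are single rectangles standing on an edge of $\mathbb T$. Those with $n=3$ are single loops around a triangle of $\mathbb T$. For perfect $120^\circ$ shapes, (5) gives $y_b=\zeta^{a(\sigma_J-\sigma_I)}$. The three edges of a triangle carry the three values of $a$, so around a triangle with vertices $I_1,I_2,I_3$,

$$\prod y_b=\zeta^{\pm(\sigma_{I_1}+\sigma_{I_2}+\sigma_{I_3})}.\tag{10}$$

The real part is $1$ if the three chiralities agree and $-\frac12$ otherwise. We now turn this into a cost for domain walls.

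Let $\mu$ be the least power of two with $\mu\ge\max(1,\sqrt{\kappa/r})$, so that $B/2\le K/\mu\le B$. Let $\ell$ be the least multiple of $\mu$ with $\ell\ge K$, so that $\ell\le2K$. Cut space into slabs $j\ell\le z\le(j+1)\ell$.

A *cell* is the part of a tube in a slab. Label it $+$ or $-$ if all its shapes lie in that well, and $*$ otherwise. Let $\mathsf t$ be the transfer operator of an isolated tube. Let $\mathsf t_*$ be the restriction of $\mathsf t^\ell$ to paths labelled $*$, and put $p=\|\mathsf t_*\|/\|\mathsf t\|^\ell$.

Take a hexagon $\Lambda\subset\mathbb T$ and confine its boundary tubes to $\Omega_+$. Let $\mathsf T$ be the symmetric transfer operator of this cylinder. For $D$ in the interior of $\Lambda$, let $\partial D$ be the set of *cut edges*, those joining $D$ to its complement. For $S\subset D$, let $A$ be the following event in a slab:

- the cells in $S$ are labelled $*$;
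- the other inner endpoints of cut edges are labelled $-$;
- all outer endpoints of cut edges are labelled $+$.

Let $\mathsf A$ be the restriction of $\mathsf T^\ell$ to $A$.

**Lemma 2.** *For suitable constants $\delta,\varepsilon_0,B_0,c_1$,*

$$\|\mathsf A\|\le\|\mathsf T\|^\ell\,e^{-c_1\varepsilon^3|\partial D|}\,(Cp)^{|S|}.\tag{11}$$

*Proof.* In this proof $c$ and $C$ do not depend on $\delta$.

(i) *Reduction.* The kernel of $\mathsf A$ is symmetric and nonnegative. Hence $\|\mathsf A\|=\lim Z_N^{\ell/N}$, where $Z_N$ is the partition function for $0\le z\le N$ with free ends and with $A$ imposed in every slab.

Deleting or restoring the in-plane bonds at the tubes of $S$ changes $\ln Z_N$ by at most $C\varepsilon|S|N/K$. Once these tubes are isolated, their constraint costs a factor $p$ per cell as $N\to\infty$.

Consider the remaining tubes. Let $Z^-$ be their partition function with the labels prescribed by $A$, and let $Z^+$ be the same with each $-$ replaced by $+$. Dropping constraints only increases $Z^+$, so it suffices to prove

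$$\ln(Z^+/Z^-)\ge(c\,\varepsilon^3|\partial D|-C|S|)\,N/K .\tag{12}$$

(ii) *Reflection.* Let $\hat s$ be obtained from $s$ by conjugating all shapes in $D\setminus S$. This preserves $\nu$ and every $|y_b|$, and it maps the constraints of $Z^-$ to those of $Z^+$. Jensen's inequality gives

$$\ln(Z^+/Z^-)\ge E\,[F(\hat s)-F(s)],$$

where $E$ is the average in $Z^-$.

The real part of $f_X$ is unchanged unless $X$ uses a cut edge. By (9),

$$F(\hat s)-F(s)\ge\sum_e\Phi_e+\sum_\tau\Phi_\tau-C\varepsilon^4|\partial D|N/K .\tag{13}$$

Here $\Phi_e$ is the change in the rectangles on the cut edge $e$. Likewise $\Phi_\tau$ is the change in the $n=3$ loops around a triangle $\tau$ that contains cut edges.

Each such triangle has two cut edges, and each cut edge lies in two triangles. So at least $|\partial D|-6|S|$ of these triangles avoid $S$. Every tube entering $\Phi_e$ or $\Phi_\tau$ is confined to one well at all heights.

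(iii) *Independent tubes.* Let $E_0$ be the average over these two or three tubes, taken independent, each with law $\nu$ restricted to its well.

Exchanging the legs $a+1$ and $a+2$ of either tube leaves (4) and the vertical couplings invariant. It thus leaves the rectangles on that edge invariant. But it maps $\nu$ on $\Omega_-$ to $\nu$ on $\Omega_+$. Therefore

$$E_0\Phi_e=0 .\tag{14}$$

Inside a well, put $d=u_{z+1}-u_z$. Then

$$|M|^2=\tfrac32|u|^2+O(|u|^3),\qquad |w|=3-\tfrac12|d|^2+O(|d|^4),\qquad \arg w=O(|d|^3),$$

and these expansions can be differentiated. For small $\delta$ and large $K$, the restricted law is therefore log-concave on a product of discs. Its Hessian is bounded below by

$$Q(\eta)=\beta r\sum_z|\eta_z|^2+\frac K2\sum_z|\eta_{z+1}-\eta_z|^2 .$$

Two standard consequences [16] are as follows. If $|d\Phi(\eta)|^2\le v\,Q(\eta)$ everywhere, then

$${\rm Var}_0\,\Phi\le v,\qquad \ln E_0\,e^{t(\Phi-E_0\Phi)}\le t^2v/2 .\tag{15}$$

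Cyclic symmetry of the legs gives $E_0u_z=0$. Hence $E_0|d|^2\le C/K$ and $E_0|\arg w_b|\le C\delta/K$.

A loop around $\tau$ has the same $|W|$ for $s$ and $\hat s$. By (10) its phase is $\pm2\pi/3$ for $s$ and $0$ for $\hat s$, up to an error $C\delta+\sum_{b\in\gamma}|\arg w_b|$. Thus

$$\Phi_\tau\ge\sum_\gamma|W(\gamma)|\Big(\tfrac32-C\delta-2\sum_{b\in\gamma}|\arg w_b|\Big).$$

By (6), the loops whose three in-plane steps lie within height $K$ of each other already give $\sum|W|\ge c\beta^3K^2N=c\varepsilon^3N/K$. By (9), the loops through a given vertical bond have total weight at most $C\varepsilon^3$. We obtain

$$E_0\Phi_\tau\ge(c-C\delta)\,\varepsilon^3N/K .\tag{16}$$

(iv) *Interacting tubes.* Let $\Phi$ be $\Phi_e$ with $k=2$, or $\Phi_\tau$ with $k=3$. Under a variation $\eta$ of the $u$'s, the logarithm of an in-plane coefficient $c_b(\pm1)$ changes at a rate at most $C|\eta_z|$. For a vertical coefficient the rate is at most $C\delta|\eta_{z+1}-\eta_z|$. By (9),

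$$|d\Phi(\eta)|\le C\varepsilon^k\sum_z\big(K^{-1}|\eta_z|+\delta|\eta_{z+1}-\eta_z|\big),$$

where the sum also runs over the tubes involved. By Cauchy–Schwarz, (15) holds with

$$v=C\varepsilon^{2k}\Big(\frac1{K\beta r}+\delta^2\Big)\frac NK\le C\delta^2\varepsilon^{2k}\frac NK ,$$

provided $B_0\ge1/\delta$.

Now condition $E$ on all other tubes. By (9), $F$ oscillates by at most $C\varepsilon^2N/K$ as a function of the two or three tubes considered. This bounds the relative entropy $\mathcal H$ of their conditional law with respect to $E_0$. The entropy inequality and (15) bound the shift of the mean of $\Phi$ by $\sqrt{2v\mathcal H}$. Therefore

$$|E\Phi-E_0\Phi|\le C\delta\,\varepsilon^{k+1}N/K .\tag{17}$$

For $r=\infty$ one has $u=0$, and (14), (16) and (17) are immediate.

Insert these three estimates in (13). Choosing first $\delta$ and then $\varepsilon_0$ small gives (12). ∎

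We keep this value of $\delta$, which we may also assume so small that $\chi\ge0.9$ on $\Omega_+$.

**Lemma 3.** *For $B_0$ large, $p\le Ce^{-cB}$. For $r=\infty$, $p\le\ell\,\Gamma$ with $\Gamma=1/I_0(3K)$.*

*Proof.* For $r=\infty$, $w_b$ equals 3 if the chirality is preserved across $b$ and 0 if it is reversed. Reversals in an isolated tube are thus independent, with probability $\Gamma/(1+\Gamma)$. Both bounds follow, since $B=K$.

For $r<\infty$, regard a plaquette as a vector $S\in\mathbb R^6$. Up to normalization, $\mathsf t$ has kernel $e^{-U(S)/2}e^{-K|S-S'|^2/2}e^{-U(S')/2}$.

Cut the cell into at most $2B$ pieces of $\mu$ steps. The wells are a positive distance apart, and $|M|$ is bounded below outside them. So there is $\delta_1>0$ such that every cell labelled $*$ has a piece of one of two kinds:

1. $S$ moves by at least $\delta_1$ from its initial value;
2. $|M|\ge\delta_1$ throughout.

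It suffices to bound the norm of $\mathsf t^\mu$, restricted to either event, by $Ce^{-cB}\|\mathsf t\|^\mu$.

For the first kind we use Gaussian domination [17]. Multiplying the kernel by $e^{K\eta\cdot(S'-S)}$ gives an operator of norm at most $e^{K|\eta|^2/2}\|\mathsf t\|$. Indeed, a shift of the Gaussian multiplies its positive Fourier transform by a phase. By Chebyshev's inequality, requiring one coordinate to increase by $t$ in $j$ steps costs a factor $e^{-Kt^2/(2j)}$ in norm.

In a piece of the first kind, some dyadic interval of length $2^{-i}\mu$ has a coordinate increment of modulus at least $c\,2^{-i/4}$. The total cost is at most

$$\sum_{i\ge0}12\cdot2^i\exp(-c\,2^{i/2}K/\mu)\le Ce^{-cB}.$$

For the second kind, let $\mathsf t_0$ be the operator with $U=0$. The restricted norm is at most $(e^{-\beta r\delta_1^2}\|\mathsf t_0\|)^\mu$. We claim that

$$\|\mathsf t\|\ge e^{-C\sqrt{r/\kappa}}\,\|\mathsf t_0\| .\tag{18}$$

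Use the trial function $e^{U/2}f$, with $f$ supported in $\Omega_+\cap\{|u|\le b\}$. Its squared norm is at most $e^{C\beta rb^2}\|f\|^2$. Also, $\mathsf t_0/\|\mathsf t_0\|$ is the kernel of a random walk with steps of variance $O(1/K)$.

- If $r\le\kappa$, take $f=(1-|u|^2/b^2)_+$ with $b^2=C_1/B$. Then $\langle f,\mathsf t_0f\rangle\ge(1-C/(Kb^2))\|\mathsf t_0\|\|f\|^2$. Since $B/K=\beta r/B=\sqrt{r/\kappa}$, a large constant $C_1$ gives (18).
- If $r>\kappa$, take the indicator function with $b^2=1/(\beta r)\le1/K$. Then $\langle f,\mathsf t_0f\rangle\ge cKb^2\|\mathsf t_0\|\|f\|^2$ with $Kb^2=\kappa/r$, which again gives (18).

Finally, $\beta r\ge B\sqrt{r/\kappa}$ and $\beta r\mu\ge B$. For large $B$ the second kind therefore costs at most $e^{-cB}$. ∎

**Lemma 4.** *There is $c_2>0$ such that, if $p\le c_2\varepsilon^3$, some translation-invariant Gibbs state has $\langle\chi\rangle\ge\frac12$.*

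*Proof.* This is a Peierls argument with a chessboard estimate in one direction only (compare [18]). Consider the stationary measure on $\Lambda\times\mathbb Z$ defined by $\mathsf T$. For events $A_j$ in distinct slabs,

$$P\Big(\bigcap_jA_j\Big)\le\prod_j\frac{\|\mathsf A_j\|}{\|\mathsf T\|^{\ell}}.\tag{19}$$

Suppose a given cell $o$ is not labelled $+$. Its connected cluster of such cells is almost surely finite, since slabs labelled entirely $+$ occur above and below. Let $\mathcal D$ be this cluster with its holes filled.

Every edge leaving $\mathcal D$ has outer label $+$. If the edge is vertical, its inner cell shares a plaquette with a $+$ cell and must be labelled $*$. Call such a cell a *cap*. The caps, each marked as top, bottom or both, determine $\mathcal D$.

Put $\alpha=c_1\varepsilon^3$, and let $p'=Cp\le\alpha/2$ be the factor in (11). Apply (11) and (19) to the slices of $\mathcal D$, and sum over the label, $-$ or $*$, of each inner boundary cell that is not a cap. This gives

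$$P(\mathcal D)\le e^{-\alpha\,\#\{\text{horizontal cut edges}\}/2}\;p'^{\,\#\{\text{caps}\}} .$$

Group the cells of each tube into blocks of $L_0=\lceil2t/\alpha\rceil$ cells, with $t$ a large constant. Let $\mathcal G$ be the set of blocks containing an inner boundary cell, and $\mathcal G_1$ the set of those containing a cap.

Both $\mathcal D$ and its complement are connected, so the cut edges are connected through elementary triangles and squares [19]. Hence $\mathcal G$ is connected by steps of length at most 2. It also meets every horizontal lattice ray from the block of $o$. There are at most $C^g$ such sets with $g$ blocks.

If a block of $\mathcal G$ and its six horizontal neighbors contain no cap, that block has a horizontal cut edge in each of its $L_0$ slabs. So there are at least $L_0(|\mathcal G|-7|\mathcal G_1|)$ horizontal cut edges. Summing over the caps in each block,

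$$P(o\text{ is not }+)\le\sum_{g\ge1}C^ge^{-tg}\Big[1+e^{7t}\big((1+3p')^{L_0}-1\big)\Big]^g .$$

For $t$ large and then $c_2$ small, this is below $1/20$. Thus $\langle\chi\rangle\ge\frac12$ at every site, uniformly in $\Lambda$. Take a weak limit as $\Lambda\uparrow\mathbb T$ and average it over translations. ∎

In the range of Theorem 1(b) we have $\varepsilon\le C_0^{-2}$, $B\ge c_0^{-1}\ln\rho$ and $\varepsilon=B^2/\rho\ge1/\rho$. For $c_0$ small and $C_0,\rho_0$ large, Lemma 3 gives $p\le c_2\rho^{-3}\le c_2\varepsilon^3$. Lemma 4 and complex conjugation complete the proof of Theorem 1.

*STAR $r=\infty$.* Here $\chi=\sigma=\pm1$. The relevant parameter is the ratio of the reversal rate to the flux coupling,

$$g=\frac{K\,\Gamma}{\varepsilon^3}\asymp\kappa^3K^{-9/2}e^{-3K}.\tag{20}$$

Lemmas 3 and 4 give chiral order when $g\le c$, $\varepsilon\le\varepsilon_0$ and $K\ge B_0$. We now exclude it when $g\ge C$. Since $g\asymp1$ means $K=\ln\kappa-\frac32\ln\ln\kappa+O(1)$, this will prove Theorem 2. By Theorem 1(c) we may assume $\frac17\ln\kappa\le K\le\ln\kappa$, so $K$ is large and $\varepsilon$ is small.

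Work in a free box, and multiply the Boltzmann weight by $e^{h\sum\sigma_x}$ with $h>0$. Write each vertical factor as

$$1+{\bf 1}_{\sigma=\sigma'}\big(e^{3K\cos\nabla\theta}-1\big),$$

and call the bond closed or open according to the term chosen.

For an open bond, the normalized Fourier coefficients with $m\neq0$ are $I_m(3K)/(I_0(3K)-1)$. For a closed bond they vanish. Both satisfy (8) for large $K$. Integrating over the phases therefore gives a positive measure on the open set $\omega$ and the chiralities,

$$(I_0(3K)-1)^{|\omega|}\;{\bf 1}\{\sigma\text{ agrees across }\omega\}\;\exp\Big(\sum_X{\rm Re}f_X(\omega,\sigma)+h\sum_x\sigma_x\Big).$$

It has three properties.

1. Closing one bond enlarges the set of allowed $\sigma$ and, by (9), changes the exponent by at most $C\varepsilon^2$. Given the other bonds, each bond is thus closed with probability at least $c\Gamma$.
2. A rectangle contributes only if its vertical sides are open. Its two in-plane phases then cancel, so its weight does not depend on $\sigma$.
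3. Given $\omega$, every other ${\rm Re}f_X$ depends only on the chiralities at the corners of $X$, and is even under their joint reversal.

For $n(X)\ge3$, write $e^{{\rm Re}f_X}$ as its minimum over $\sigma$ plus a nonnegative remainder [14]. When the remainder is chosen, link all corners of $X$. Given $(\omega,\sigma)$, these links are independent and have probability at most $2\bar f_X$. Treat the field in the same way, which marks each site with probability at most $2h$.

A connected component without a mark can be reversed at no cost. So $\langle\sigma_x\rangle$ is at most the probability that $x$ is connected to a mark. By property 1, we may bound this probability in an independent percolation model.

In that model a vertical run sums to at most $C/\Gamma$. By (9), a step through a link, to any of its at most $2n(X)$ corners, sums to at most $C\varepsilon^3/K$. Hence

$$\langle\sigma_x\rangle\le\frac{Ch}{\Gamma}\sum_{k\ge0}\Big(\frac{C\varepsilon^3}{K\Gamma}\Big)^k\le\frac{2Ch}{\Gamma}$$

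when $g$ exceeds a large constant. The bound is uniform in the volume, so the pressure is differentiable in $h$ at $h=0$. Every translation-invariant Gibbs state then has $\langle\chi\rangle=0$, and Theorem 2 is proved.

The scale $\sqrt\kappa$ in Theorem 1(a) is also the correct one for the magnetic response of the STAR. Replace the chiral field by a staggered field $\frac h3\sum_x{\rm Re}\sum_a\zeta^{-a}S_a^x$. This contributes $h\cos\theta_x$ when $\sigma_x=+$ and zero otherwise. Let $\mathcal P(h)$ be the pressure per plaquette, and $\mathcal P_+(h)$ that of the XY ferromagnet obtained by fixing $\sigma\equiv+$.

Clearly $\mathcal P(h)\ge\mathcal P_+(h)$. Taking moduli in the current expansion gives $\mathcal P(0)\le\mathcal P_+(0)+\Gamma$. By convexity, the staggered magnetization is at least $m_+-\Gamma/h$, where $m_+$ is the spontaneous magnetization of the ferromagnet.

Delete one in-plane bond direction, which only lowers $m_+$ [13]. The infrared bound on the resulting cubic lattice [17] gives $m_+^2\ge1-CT/\sqrt\kappa$. So for $T\le c\sqrt\kappa$, the field $h=4\Gamma$, which is exponentially small in $\sqrt\kappa$, already produces a magnetization of at least $\frac14$.

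In conclusion, the single transition found in Ref. [2] does not extend to all interlayer couplings. Large rigidity and large $\kappa$ had each been thought to expose the first order behavior. Together they produce a phase that breaks the reflection symmetry while spin correlations remain short ranged. The first ordering met on cooling is then not the simultaneous breaking of both symmetries, to which the competing renormalization group scenarios apply. The proof holds for the nearest-neighbor Hamiltonian (2) itself, including $\kappa\to\infty$ at fixed large $r$. It does not conflict with the data at $\kappa=1$, and we have not evaluated the threshold $\rho_0$.

Two points are not proved here. The first is the order of the chiral transition. Equation (10) yields a ferromagnetic pair coupling at leading order, which suggests a continuous transition in the three-dimensional Ising class. The second is spontaneous magnetic order at lower temperatures, for which we have only the response bound above. The Heisenberg case also remains open, since a Heisenberg tube has no discrete chirality and the present mechanism is absent.
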